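\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ipc}{\mathbf{IPC}}
\newcommand{\ipcc}{\mathbf{IPC}^2}
\newcommand{\f}{\mathbf{F}}
\newcommand{\fat}{\mathbf{F}_{\mathbf{at}}}
\newcommand{\lb}{\lambda}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cs}{\mathsf{case}}
\newcommand{\ab}{\mathsf{abort}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\cond}{\mathsf{if}}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fal}{\mathsf{ff}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\lnf}{\mathrm{lnf}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\title{When the commuting conversions cannot be avoided}
\author{Claude}
\date{Autonomous unpublished manuscript}

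\begin{document}
\maketitle

\begin{abstract}
The intuitionistic propositional calculus $\ipc$ embeds into atomic system $\f$ in such a way that its commuting conversions become $\beta\eta$-equalities, and even identities. For second-order logic, the known ways of validating these conversions either add equations to system $\f$ or give up $\eta$. We prove that such a loss is unavoidable. Call an encoding any translation into $\f$ that commutes with substitution of proofs and treats implication schematically; the representation of the other connectives and of the quantifier is arbitrary. Every encoding of second-order intuitionistic propositional logic that validates $\beta$, surjective pairing, and the commuting conversion for projections identifies all proofs of each formula. We also prove that the atomic embeddings cannot be improved at the propositional level: a non-degenerate encoding of $\ipc$ that validates $\beta$, $\eta$ and the commuting conversions identifies nothing else.
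\end{abstract}

\section{Introduction}

Disjunction and absurdity are definable in second-order logic \cite{Prawitz}, but the resulting Russell-Prawitz translation into system $\f$ does not respect the identity of proofs: the two sides of a commuting conversion need not have $\beta\eta$-equal images \cite{GLT}. Atomic polymorphism repairs this for $\ipc$. Following \cite{F06}, several embeddings into the predicative fragment $\fat$ were found that validate the commuting conversions \cite{FF09,FF13,EF20,PTP}. The most recent one, due to Esp\'irito Santo and Ferreira \cite{EF24}, turns them into syntactic identities.

All these embeddings translate an elimination of disjunction by recursion on its conclusion. So they do not extend to second-order logic $\ipcc$, where an atomic conclusion may later be instantiated. Wojdyga \cite{Woj} observed this obstacle for a similar translation. For the polymorphic case he switched to continuation-passing style, in the manner of de Groote \cite{dG}, which validates $\beta$ and the commuting conversions but not $\eta$. Another response is to add conversions to system $\f$, expressing naturality \cite{TPP} or atomization \cite{EF21}. Even for $\ipc$ something is missing, since the atomic embeddings do not validate the general $\eta$-rule for sums \cite{PTP}.

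The negative facts just recalled concern particular translations. They leave open whether a better representation of disjunction would remove the commuting conversions from second-order logic, or would validate more equations of $\ipc$. In this paper we answer both questions, for a class of translations, called \emph{encodings}, in which only the treatment of implication is constrained.
\begin{itemize}
\item An encoding of $\ipcc$ into $\f$ that validates $\beta$, $\eta_\wedge$ and the commuting conversion $\pi_\wedge$ identifies all proofs of each formula (Theorem~\ref{thm:main}).
\item A non-degenerate encoding of $\ipc$ into $\f$ that validates $\beta$, $\eta$ and the commuting conversions validates no other equation (Theorem~\ref{thm:faithful}).
\end{itemize}
The first result is the main one, and Fig.~\ref{fig:summary} places it among the known translations. The second is an analogue, for disjunction, of the maximality of $\beta\eta$-equality in the simply typed $\lb$-calculus \cite{Stat,DP}. The faithfulness on proofs of the translation of \cite{EF24} is a special case of it.

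\begin{figure}[t]
\caption{What an encoding into $\f$ can validate, besides $\beta$.}\label{fig:summary}
\centering\medskip
\begin{tabular}{l|ccc}
 & instantiation in the source & $\eta_\wedge$ & commuting conv.\\ \hline
Russell-Prawitz & arbitrary & yes & no\\
continuation passing & arbitrary & no & yes\\
atomic embeddings & atomic & yes & yes\\
none (Theorem~\ref{thm:main}) & arbitrary & yes & yes
\end{tabular}
\end{figure}

The idea behind Theorem~\ref{thm:main} is the following. A polymorphic proof containing one case analysis with conclusion $X$ has a finite translation. Instantiating $X$ by a conjunction of $m$ formulas splits the case analysis into $m$ different ones. For large $m$, the translated proof cannot do this alone, and has to call code supplied by the instantiation. We place the case analysis in a loop, so that such a call is made at every iteration. When all the conditions tested are true the loop has no effect, yet the calls remain. The translation of one fixed proof would then contain arbitrarily many of them.

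Section~\ref{sec:systems} fixes the systems and Section~\ref{sec:enc} defines encodings. The two theorems are proved in Sections~\ref{sec:main} and~\ref{sec:faithful}. Section~\ref{sec:discussion} shows that Theorem~\ref{thm:main} is sharp, and Section~\ref{sec:final} lists what remains open.

\section{Systems}\label{sec:systems}

\subsection{Systems $\ipc$ and $\ipcc$}

The formulas and proof terms of $\ipcc$ are
\[
\begin{array}{rcl}
A,B,C&::=&X\mid\bot\mid A\supset B\mid A\wedge B\mid A\vee B\mid\forall X.A\\
M,N,P,Q&::=&x\mid\lb x.M\mid MN\mid\langle M,N\rangle\mid M1\mid M2\mid\Lambda X.M\mid MC\\
&\mid&\inj_1M\mid\inj_2M\mid\cs(M,x.P,y.Q)\mid\ab(M)
\end{array}
\]
with the usual typing rules. Terms are explicitly typed, but we omit annotations. System $\ipc$ is the fragment without $\forall$. An elimination context is
\[
\E::=[\,]N\mid[\,]i\mid[\,]C\mid\cs([\,],x.P,y.Q)\mid\ab([\,]).
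\]
The conversions are the usual $\beta$-rules for $\supset,\wedge,\vee,\forall$, together with the following, whenever both sides have the same type and the usual provisos on variables hold:
\[
\begin{array}{ll}
(\eta)&\lb x.Mx\equiv M\qquad\langle M1,M2\rangle\equiv M\qquad\Lambda X.MX\equiv M\\
&\cs(M,x.\inj_1x,y.\inj_2y)\equiv M\qquad\ab(M)\equiv M\\
(\pi)&\E[\cs(M,x.P,y.Q)]\equiv\cs(M,x.\E[P],y.\E[Q])\\
(\varpi)&\E[\ab(M)]\equiv\ab(M).
\end{array}
\]
The rules $\pi$ and $\varpi$ are the commuting conversions. The last $\eta$-rule, $\eta_\bot$, is not listed in \cite{EF24}; we include it because the translation of that paper validates it. We write $\equiv$ for the congruence generated by all the rules. We write $\equiv_0$ for the one generated by $\beta$, surjective pairing $\eta_\wedge$, and the rule $\pi_\wedge$, which is $\pi$ with $\E=[\,]i$.

Let $\B:=(\bot\supset\bot)\vee(\bot\supset\bot)$, $\tru:=\inj_1\lb x.x$ and $\fal:=\inj_2\lb x.x$. Let $\cond(M,P,Q)$ be $\cs(M,x.P,y.Q)$ with $x,y$ fresh. We write $Z^m$ for the conjunction of $m$ copies of $Z$, with tuples $\langle M_1,\dots,M_m\rangle$ and projections $M_{(j)}$. By $\eta_\wedge$, $\pi_\wedge$ and $\beta$,
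\begin{equation}\label{eq:split}
\cond(z,a,\langle b_1,\dots,b_m\rangle)\equiv_0\langle\cond(z,a_{(1)},b_1),\dots,\cond(z,a_{(m)},b_m)\rangle .
\end{equation}

\subsection{System $\f$}

System $\f$ is the fragment of $\ipcc$ without $\vee$ and $\bot$. As in \cite{EF24}, conjunction is primitive. In $\fat$, instantiation is restricted to type variables. \emph{Between terms of $\f$, the sign $=$ denotes $\beta\eta$-equality}, and so does the word ``equal''.

A \emph{node} is a subterm $yE_1\cdots E_k$, where $y$ is a term variable, each $E_i$ is a term, a projection or a type, and $k\ge0$ is as large as possible. We call $y$ its \emph{head}, and the node a $y$-node. Its \emph{arguments} are the $E_i$ that are terms. A node is \emph{below} a node $\nu$ if it lies inside an argument of $\nu$.

The \emph{prefix} of a term is the part reached from its root through abstractions ($\lb$ or $\Lambda$) and pairs only. The subterms at which the prefix stops are the \emph{leaves}. A \emph{child} of $\nu$ is a node that is a leaf of an argument of $\nu$. A \emph{path} is a sequence of nodes, each a child of the previous one. In a $\beta$-normal term, every leaf is a node, and $\nu'$ is below $\nu$ exactly when a non-trivial path leads from $\nu$ to $\nu'$.

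An \emph{address} is a finite sequence of pairs $(p,\omega)$, with $p\geq1$ and $\omega$ a word over $\{1,2\}$. To follow $(p,\omega)$ from a node, enter its $p$-th argument and descend through the prefix to a leaf. At each pair take the component named by the next letter of $\omega$, or the first component if no letter is left. Unused letters are ignored. Each path has an address, which records its choices.

To \emph{expand} a node $\nu$ of non-atomic type is to replace it by $\lb y.\nu y$, $\langle\nu1,\nu2\rangle$ or $\Lambda Y.\nu Y$. We use two standard facts \cite{GLT,CD,DCP}.
\begin{itemize}
\item[(F1)] $\beta$-reduction is confluent and strongly normalizing. We write $\nf(P)$ for the $\beta$-normal form of $P$.
\item[(F2)] Repeated expansion turns $\nf(P)$ into a unique \emph{long normal form} $\lnf(P)$, all of whose nodes have atomic type. We have $P=Q$ if and only if $\lnf(P)$ and $\lnf(Q)$ coincide.
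\end{itemize}
Expansion erases no node and does not change the free term variables.

\section{Encodings}\label{sec:enc}

\subsection{The definition}

Fix a set of typed term variables of $\f$, the \emph{parameters}, disjoint from the variables of the source system.

\begin{defn}
An \emph{encoding} of $\ipc$ or $\ipcc$ assigns to each formula $A$ a type $A^*$ of $\f$, and to each term $M:A$ a term $M^*:A^*$ of $\f$. The free term variables of $M^*$ are parameters or free variables $x:B$ of $M$, now of type $B^*$. There must be terms
\[
e_A:A^*\supset A^*,\qquad\lam_{A,B}:(A^*\supset B^*)\supset(A\supset B)^*,
\]
whose free term variables are parameters, such that:
\begin{itemize}
\item[(E1)] $x^*=e_A\,x$, for each variable $x:A$;
\item[(E2)] $([N/x]M)^*=[N^*/x]M^*$;
\item[(E3)] $(\lb x.M)^*=\lam_{A,B}(\lb x.M^*)$, and $[\lam_{A,B}\,\varphi/u](ux)^*=e_B(\varphi(e_Ax))$ for a variable $\varphi:A^*\supset B^*$.
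\end{itemize}
The encoding \emph{validates} a congruence if related terms have equal images. It is \emph{degenerate at $A$} if $x$ is not free in $\nf(e_Ax)$.
\end{defn}

We drop the subscripts of $e$ and $\lam$, and put $\app(P,Q):=[P/u,Q/x](ux)^*$. Applying (E2) to $[M/x]x$, to $[x/x]M$ and to $[M/u,N/x](ux)$ gives
\begin{equation}\label{eq:basic}
e\,M^*=M^*,\qquad[e\,x/x]M^*=M^*,\qquad(MN)^*=\app(M^*,N^*).
\end{equation}
In particular, an encoding degenerate at $A$ gives equal images to all terms of type $A$. Also, by (E3), $\app(\lam\,P,Q)=e(PQ)$ whenever $eQ=Q$. This applies when $Q$ is a substitution instance of some $M^*$. We use these facts without further mention.

\subsection{Discussion of the definition}

Condition (E3) says that implication introduction is translated by a derived rule, and that $\beta_\supset$ holds schematically, with an arbitrary term of $\f$ in the premiss. If implication is translated by implication, take the identity for $\lam$. In continuation-passing style, take $\lam\,\varphi:=\lb k.k\varphi$. In both cases $e$ is the identity. So the definition covers the translations in Fig.~\ref{fig:summary}. For the translation of \cite{EF24}, (E2) is its substitution lemma.

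The definition allows much more. The terms $e_A$ may be arbitrary idempotents, so formulas may be interpreted by retracts of types, a classical way of obtaining $\eta$-rules \cite{Scott}. Parameters allow each type variable to come with operations of its own. Nothing is assumed about the types $A^*$, nor about the translation of $\wedge,\vee,\bot,\forall$. In particular, $(MC)^*$ may surround $M^*$ with any code depending on $C$, as instantiation overflow does \cite{F06}, and the translation need not commute with substitution of formulas.

\section{The impossibility theorem}\label{sec:main}

\subsection{Preliminary results}

The first lemma concerns variables that behave as constants during reduction. Bound variables are named apart. A set $\Phi$ of term variables, free or bound, is \emph{frozen} in $P$ if every binder of a member of $\Phi$ lies in the prefix of $P$, or in the prefix of an argument of a node with head in $\Phi$. Such a node is a \emph{$\Phi$-node}. Copies of a binder inherit membership in $\Phi$.

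\begin{lem}\label{lem:frozen}
Let $\Phi$ be frozen in $P$ and let $P\to_\beta^*P'$. Then $\Phi$ is frozen in $P'$, and each $\Phi$-node of $P'$ is a copy of a $\Phi$-node of $P$, its \emph{origin}. For $\Phi$-nodes of $P$:
\begin{enumerate}
\item If $\nu'$ is below $\nu$, then each copy of $\nu'$ is below a copy of $\nu$.
\item A path $\nu_0,\dots,\nu_k$ of $\Phi$-nodes is copied only as a whole. Each copy of $\nu_0$ starts, and each copy of $\nu_k$ ends, exactly one copy of the path, and this has the same address.
\item In 1 and 2 binding is respected: within a copy of a node, all occurrences of a variable of $\Phi$, and its binder if that lies in the node, are renamed alike.
\item If $P'$ is $\beta$-normal, origins do not depend on the reduction sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Consider one step. The $\lb$ of a redex lies in none of the prefixes mentioned, so no member of $\Phi$ is substituted. The step may erase or duplicate a $\Phi$-node as a whole, append eliminations to it, or substitute and reduce inside the leaves of its arguments. None of this changes its head, the numbering of its arguments, or the existing part of their prefixes. A leaf that is a $\Phi$-node remains such a leaf. Items 1--3 follow by induction on the reduction. For item 4, replace the head $y:A$ of each $\Phi$-node $\nu$ by $l_\nu A\,y$, with $l_\nu:\forall X.X\supset X$ a fresh variable, and apply confluence.
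\end{proof}

The second lemma describes the translation of a conditional. The \emph{top} of a long normal form is obtained by replacing with holes the outermost nodes whose head is a free variable other than a parameter. A variable \emph{descends from $z$} if it is $z$, or is bound in the prefix of an argument of a node whose head descends from $z$.

\begin{lem}\label{lem:shape}
Let an encoding validate $\beta$ and be non-degenerate at $Z$. Let $\Sigma$ be the top of $\lnf(e_Zx)$, which has $n\ge1$ holes. Put $T:=\lnf(\cond(z,a,b)^*)$, where $a,b:Z$.
\begin{enumerate}
\item The top of $T$ is $\Sigma$, and its holes are filled by $z$-nodes.
\item From each of these $n$ nodes a path leads to a $b$-node, and all the other heads on this path descend from $z$.
\item If the encoding validates $\pi$, then item 1 also holds for $U:=\lnf(\ab(z)^*)$, where $\ab(z):Z$.
\end{enumerate}
\end{lem}

\begin{proof}
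Substituting for free variables other than parameters, and taking the long normal form, changes only the contents of the holes. So the top of a term is an initial part of the top of each of its instances.

1. We have $T=[T/x](e\,x)$ and $e\,b=[\fal^*/z]T$. Hence the top of $T$ is $\Sigma$, and substituting $\fal^*$ for $z$ turns the node in each hole into a $b$-node. Likewise, substituting $\tru^*$ turns it into an $a$-node. So its head is neither $a$ nor $b$, and must be $z$.

2. Let $\nu$ fill a hole. Then $\nf([\fal^*/z]\nu)$ is a $b$-node. The variables of $\nu$ that do not descend from $z$ are frozen in $[\fal^*/z]\nu$. By Lemma~\ref{lem:frozen}.1, the origin of that $b$-node is below no node headed by one of them. The path from $\nu$ to this origin is as required.

3. The term $U$ is an instance of $e\,x$. By $\pi$, the image of $\cond(y,\ab(p),\ab(q))$ is an instance of $U$. By item 1 this image has top $\Sigma$. So $U$ has top $\Sigma$, and $z$ is the only possible head in its holes.
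\end{proof}

\subsection{A family of tests}

Until the end of this section, fix an encoding of $\ipcc$ that validates $\equiv_0$, and suppose that it is non-degenerate at a formula $Z$. We will derive a contradiction.

Put $K_X:=X\supset Z$, with $X$ not free in $Z$, and take variables
\[
\begin{array}{ll}
f:\forall X.(Z\supset K_X\supset K_X)\supset K_X\supset K_X,\quad&c_i:Z,\\
g:Z\supset(\B\supset\B\supset Z)\supset Z,&g_i:(\B\supset\B\supset Z)\supset Z.
\end{array}
\]
For $t\geq 0$ define
\[
\begin{array}{rcl}
L&:=&\Lambda X.\lb b.\,fX\bigl(\lb c\,h\,a.\,g\,c\,(\lb zz'.\,h\,\cond(z,a,b))\bigr)\\[2pt]
F_t&:=&\Lambda X.\lb q\,h.\,q\,c_1(q\,c_2(\cdots(q\,c_t\,h)\cdots))\\[2pt]
L_t&:=&\Lambda X.\lb b\,h\,a.\,g_1\bigl(\lb z_1z_1'.\cdots g_t(\lb z_tz_t'.\,h\,\cond(z_t,\cdots\cond(z_1,a,b)\cdots,b))\bigr).
\end{array}
\]
Here $a,b:X$ and $h:K_X$. The terms $L$ and $L_t$ have type $\forall X.X\supset K_X\supset K_X$, and $L_0$ is $\Lambda X.\lb b\,h\,a.\,h\,a$. The primed variables will serve as marks. For $t\geq1$, with the substitutions made for all $i\le t$, $\beta$ gives
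\begin{equation}\label{eq:loop}
[F_t/f]L\equiv_0[g\,c_i/g_i]L_t,\qquad[\lb u.u\,\tru\,\tru/g_i]L_t\equiv_0L_0 .
\end{equation}

We use (E3) to make the binder $\lb zz'$ visible in $\f$. Let $\hat g:Z^*\supset(\B^*\supset\B^*\supset Z^*)\supset Z^*$ be a new variable, and put
\[
\lceil P\rceil:=\lam\bigl(\lb u.\,P(\lb zz'.\,\app(\app(u,z),z'))\bigr).
\]
Later we will also use a source variable $k:Z^m\supset Z$, and a new variable $\hat k$ taking $m$ arguments of type $Z^*$ to $Z^*$. Let $M^\dagger$ be $M^*$ with
\[
\lam(\lb c.\lceil\hat g\,c\rceil)\ \text{ for }g,\qquad\lam(\lb x.\,\hat k\,(x_{(1)})^*\cdots(x_{(m)})^*)\ \text{ for }k .
\]
From (E2), (E3) and $\beta$ we obtain
\begin{equation}\label{eq:dagger}
\begin{array}{c}
(g\,C)^\dagger=e\lceil\hat g\,C^\dagger\rceil,\qquad(g\,C\,(\lb zz'.M))^\dagger=e(\hat g\,C^\dagger(\lb zz'.M^\dagger)),\\[2pt]
(kV)^\dagger=e(\hat k\,(V_{(1)})^\dagger\cdots(V_{(m)})^\dagger),\qquad\lceil\lb\varphi.\varphi\,M^*N^*\rceil=(\lb u.uMN)^*,
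\end{array}
\end{equation}
where $C$ is a term of type $Z$. We contract the redex $P(\lb zz'.\cdots)$ in $\lceil P\rceil$ tacitly when there is one.

In all terms considered below, each $\hat g$-node has the form $\hat g\,C\,(\lb zz'.P)E_1\cdots E_p$. This form is preserved by $\beta$-reduction and by expansion. We call such a node a \emph{gate}. The nodes headed by its variables $z$ and $z'$ are its \emph{tests}. The set formed by $\hat g$ and all these variables is frozen.

A \emph{marking} of a term is obtained by choosing a set of tests, giving each of them the head $z'$ of its gate, and giving every other test the head $z$. All markings of a term reduce in step, to markings of its normal form.

By non-degeneracy, no two of $c_1^*,\dots,c_t^*$ are equal. A term is \emph{levelled} if the first argument of each gate is a $\beta$-normal term equal to some $c_i^*$. Then $i$ is the \emph{level} of that gate. Markings of levelled terms are levelled.

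\begin{defn}
Let $w,w':\B^*$ be new variables and let $0\le\ell\le t$. The \emph{$\ell$-run} of a levelled term is obtained by replacing each $\hat g\,C\,(\lb zz'.P)$ by $[w/z,w'/z']P$ if its level is $\ell$, and by $[\tru^*/z,\tru^*/z']P$ otherwise. The term \emph{fires at $\ell$} if the $\beta$-normal form of its $\ell$-run has a $w'$-node that is below no $w$-node and no $w'$-node.
\end{defn}

\begin{lem}\label{lem:fire}\leavevmode
\begin{enumerate}
\item A $\beta$-normal term equal to a levelled term is levelled. Equal levelled terms have equal $\ell$-runs, and one fires at $\ell$ if and only if the other does.
\item Given a levelled term and $\ell$, there is a set of \emph{active} tests such that a marking fires at $\ell$ if and only if it marks an active test. A test below another test of the same gate is not active.
\item Let $P$ be levelled and let $W$ contain none of $\hat g,w,w'$. If $[P/u]W$ fires at $\ell$, then so does $P$.
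\end{enumerate}
\end{lem}

\begin{proof}
1. For $P$ levelled, let $P^\circ$ result from replacing $\hat g\,C$ by a new variable $\hat g_i$ at each gate of level $i$. Both $\beta$-steps and expansions preserve levels and commute with this replacement. Each gate of a $\beta$-normal term has a copy in the long normal form, with an equal first argument. By (F2) we get the first claim, and also that $P=Q$ implies $P^\circ=Q^\circ$. The $\ell$-run of $P$ is equal to $P^\circ$ with $\lb\varphi.\varphi ww'$ for $\hat g_\ell$, and $\lb\varphi.\varphi\,\tru^*\tru^*$ for the other $\hat g_i$. Finally, expansion does not affect the existence of a $w'$-node below no $w$- or $w'$-node.

2. The normal forms of the runs of two markings differ only in the choice between $w$ and $w'$. Call a test active if its gate has level $\ell$ and it has a copy, in this normal form, below no $w$- or $w'$-node. The last claim follows from Lemma~\ref{lem:frozen}.1.

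3. Let $P_\ell$ be the normal form of the $\ell$-run of $P$. The $\ell$-run of $[P/u]W$ reduces to $[P_\ell/u]W$. If $P$ does not fire, each $w'$-node of the latter term is below a $w$- or $w'$-node. By Lemma~\ref{lem:frozen}.1, the same holds in its normal form.
\end{proof}

\subsection{Proof of the impossibility theorem}

Let $G:=\nf(L^\dagger)$, and let $s$ be the number of tests in $G$. A variable of $G$ is \emph{external} if it is bound in the prefix of $G$ or, inductively, in the prefix of an argument of a node with an external head. All other variables of $G$ are \emph{internal}; they include the free variables and those bound by gates. Two observations are central:
\begin{itemize}
\item the external variables stay frozen when a term is substituted for $f$;
\item the internal variables are frozen in $[G/u]W$, for every $W$.
\end{itemize}
A test of $G$ is \emph{exposed} if the path leading to it from its gate contains a node with an external head. Let $G^\ex$ be the marking of $G$ at the exposed tests. For $t\ge1$ put
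\[
G_t:=\nf([F_t^*/f]G),\qquad G_t^\ex:=\nf([F_t^*/f]G^\ex).
\]
Then $G_t^\ex$ is a marking of $G_t$. By \eqref{eq:loop} and \eqref{eq:dagger},
\[
G_t=[\lceil\hat g\,c_i^*\rceil/g_i]L_t^*.
\]
So $G_t$ and $G_t^\ex$ are levelled, and their common $0$-run is equal to $L_0^*$.

\begin{lem}\label{lem:no}
There are $t\ge\ell\ge1$ such that $G_t^\ex$ does not fire at $\ell$.
\end{lem}

\begin{proof}
Let $r$ be the number of nodes of $\lnf(L_0^*)$, and let $t:=rs+1$.

For each marked test of $G^\ex$, with head $z'$, choose a node with an external head on the path from its gate. Attach $z'$ to that node as a superscript. Superscripts are renamed together with their binders, and play no other role in reduction. Each node has at most $s$ of them.

The external variables, $\hat g$ and the variables bound by gates are frozen in $[F_t^*/f]G^\ex$. By items 1 and 3 of Lemma~\ref{lem:frozen}, each marked test of $G_t^\ex$ is below a node that has an external head and carries the head of that test as a superscript. Now replace each superscript by the level of the gate that binds it.

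Let $P_\ell$ be the normal form of the $\ell$-run of $G_t^\ex$, with superscripts carried along. The external variables are frozen in the run, so this is well defined by Lemma~\ref{lem:frozen}.4. For $\ell\geq1$, every $w'$-node of $P_\ell$ is below a node with superscript $\ell$.

The term $P_0$ is $\beta$-normal and equal to $L_0^*$, so it has at most $r$ nodes. Hence at most $rs$ levels occur in it as superscripts. Choose $\ell\in\{1,\dots,t\}$ that does not occur.

Suppose $G_t^\ex$ fires at $\ell$. Take a $w'$-node of $P_\ell$ that is below no $w$- or $w'$-node, and a node $\nu$ above it with superscript $\ell$. Then $\nu$ is below no $w$- or $w'$-node either. But $P_0$ is the normal form of $[\tru^*/w,\tru^*/w']P_\ell$, and this normalization takes place inside the outermost $w$- and $w'$-nodes. So the head of $\nu$ survives in $P_0$ with its superscript $\ell$, a contradiction.
\end{proof}

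So far we have used only $\beta$. Instantiation and equation \eqref{eq:split} now give the opposite conclusion.

\begin{lem}\label{lem:yes}
For all $t\ge\ell\ge1$, the term $G_t^\ex$ fires at $\ell$.
\end{lem}

\begin{proof}
Let $m\geq1$, to be chosen below, and take variables $a_j,b_j:Z$ for $1\le j\le m$. Write $\vec a$ and $\vec b$ for the two tuples. Put
\[
W:=(u\,Z^m\,\vec b\,k\,\vec a)^\dagger,\qquad R:=\nf([G/u]W),\qquad R_t:=\nf([F_t^*/f]R).
\]
The term $W$ contains neither $f$ nor $\hat g$. By confluence, $R_t$ is also the normal form of $[G_t/u]W$, so it is levelled.

\medskip\noindent\emph{Step 1: the number of gates of $R_t$ is bounded independently of $m$.} By \eqref{eq:loop} and \eqref{eq:dagger},
\[
R_t=e\bigl(\hat g\,c_1^*(\lb z_1z_1'.\cdots e(\hat g\,c_t^*(\lb z_tz_t'.\,e(\hat k\,V_1\cdots V_m)))\cdots)\bigr),
\]
where the $V_j$ do not contain $\hat g$. Write $\kappa\,z_1\cdots z_t$ in place of $\hat k\,V_1\cdots V_m$, with $\kappa$ a new variable. Let $\gamma$ be the number of gates in the long normal form of the resulting term; it does not depend on $m$. Putting $\hat k\,\lnf(V_1)\cdots\lnf(V_m)$ back gives a long normal form and adds no gate. So $R_t$ has at most $\gamma$ gates.

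\medskip\noindent\emph{Step 2: colours.} Let $T$ and $n$ be as in Lemma~\ref{lem:shape}, and take the addresses of the $n$ paths in item 2 of that lemma. A test in a $\beta$-normal term \emph{has colour $j$} if following one of these addresses from it leads to a $b_j$-node. A test has at most $n$ colours.

Colours are invariant under expansion. Indeed, after an expansion an address visits copies of the nodes it visited before. The only new possibility is that it enters a newly added argument, and this is a bound variable. Expansion creates tests only by copying them. Hence, by (F2):
\begin{equation}\label{eq:colour}
\text{equal $\beta$-normal terms stay equal when marked at their tests of colour $j$.}
\end{equation}

\medskip\noindent\emph{Step 3: choice of a colour.} Each test of $R$ has an origin in $G$. The path from a gate of $G$ to one of its unexposed tests consists of nodes with internal heads, and these are frozen in $[G/u]W$. By items 2 and 3 of Lemma~\ref{lem:frozen}, a gate of $R$ binds at most one copy of each unexposed test of $G$. So it has at most $s$ tests with unexposed origin.

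Call a gate of $R$ \emph{useful} if it has a copy in $R_t$. There are at most $\gamma$ useful gates. Their tests with unexposed origin therefore have at most $\gamma sn$ colours in total. Choose $m>\gamma sn$, and a colour $j_0\le m$ that is not among them.

Let $R^{j_0}$ be $R$ marked at its tests of colour $j_0$, and consider
\[
R'_t:=\nf([F_t^*/f]R^{j_0}),\qquad R''_t:=\nf([G_t^\ex/u]W).
\]
Both are markings of $R_t$. By confluence, $R_t''$ marks the copies of those tests of $R$ that have exposed origin. A test of $R$ with a copy in $R_t$ belongs to a useful gate, so if it has colour $j_0$, then its origin is exposed. Thus \emph{every test marked in $R_t'$ is marked in $R_t''$}.

\medskip\noindent\emph{Step 4: $R_t'$ fires at $\ell$.} By $\beta$ and \eqref{eq:split}, $L\,Z^m\,\vec b\,k\,\vec a\equiv_0f\,Z^m\,Q\,k\,\vec a$, where
\[
Q:=\lb c\,h\,a.\,g\,c\,\bigl(\lb zz'.\,h\langle\cond(z,a_{(1)},b_1),\dots,\cond(z,a_{(m)},b_m)\rangle\bigr).
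\]
Put $T_j:=[(a_{(j)})^*/a,\,b_j/b]T$ and $J:=[T_1/x_1,\dots,T_m/x_m](h\langle x_1,\dots,x_m\rangle)^*$. Put also
\[
D:=\bigl[\lam(\lb c.\lam(\lb h.\lam(\lb a.\,e(\hat g\,c^*(\lb zz'.J)))))\big/q\bigr](f\,Z^m\,q\,k\,\vec a)^\dagger .
\]
By (E2), (E3) and \eqref{eq:dagger}, $D=(f\,Z^m\,Q\,k\,\vec a)^\dagger=R$. So $P:=\nf([F_t^*/f]D)$ is equal to $R_t$, and is levelled.

Let $D'$ be $D$ with $z'$ in place of $z$ throughout $T_{j_0}$. Then $D'=(f\,Z^m\,Q'\,k\,\vec a)^\dagger$, where $Q'$ is $Q$ with $z'$ in component $j_0$. Hence $P':=\nf([F_t^*/f]D')$, which is a marking of $P$, is equal to $[\lceil\hat g\,c_i^*\rceil/g_i]M^\dagger$, where
\[
M:=g_1\bigl(\lb z_1z_1'.\cdots g_t(\lb z_tz_t'.\,k\langle M_1,\dots,M_m\rangle)\bigr).
\]
Here $M_j$ is $\cond(z_t,\cdots\cond(z_1,a_j,b_j)\cdots,b_j)$, with primed variables when $j=j_0$. By \eqref{eq:dagger}, the $\ell$-run of $P'$ is computed by substituting in $M$ the term $\lb u.uww'$ for $g_\ell$, and $\lb u.u\,\tru\,\tru$ for the other $g_i$. So it is equal to
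\[
e\bigl(\hat k\ \cond(w,a_1,b_1)^*\cdots\cond(w',a_{j_0},b_{j_0})^*\cdots\cond(w,a_m,b_m)^*\bigr).
\]
As $e$ is non-degenerate, the long normal form of this term has a $\hat k$-node in each hole of $\Sigma$, and there is at least one hole. By Lemma~\ref{lem:shape}.1, argument $j_0$ of that node has an outermost $w'$-node. Thus $P'$ fires at $\ell$.

By Lemma~\ref{lem:fire}.2, some active test $\zeta$ of $P$ has its origin in $T_{j_0}$. This origin is one of the $n$ outermost $z$-nodes of $T_{j_0}$. Otherwise, by items 1 and 3 of Lemma~\ref{lem:frozen}, $\zeta$ would be below another test of the same gate.

The path given by Lemma~\ref{lem:shape}.2 leads from this origin to a $b_{j_0}$-node. The variables $\hat g,z,z',b_{j_0}$ and the variables of $T_{j_0}$ that descend from $z$ are frozen in $D$. By Lemma~\ref{lem:frozen}.2, every copy of the origin in $\nf(D)$ has colour $j_0$. In particular, $\zeta$ is a copy of a test of $\nf(D)$ of colour $j_0$.

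Now mark $\nf(D)$ at its tests of colour $j_0$, substitute $F_t^*$ for $f$, and normalize. The result is a marking of $P$ that marks $\zeta$, so it fires at $\ell$. By \eqref{eq:colour} it is equal to $R_t'$. So $R_t'$ fires at $\ell$.

\medskip\noindent\emph{Step 5.} By Step 3 and Lemma~\ref{lem:fire}.2, $R_t''$ fires at $\ell$. By items 1 and 3 of the same lemma, so do $[G_t^\ex/u]W$ and $G_t^\ex$.
\end{proof}

\begin{thm}[Impossibility]\label{thm:main}
Let an encoding of $\ipcc$ into $\f$ validate $\beta$, $\eta_\wedge$ and $\pi_\wedge$. Then it is degenerate at every formula. Hence $M^*=N^*$ for all terms $M,N$ of the same type.
\end{thm}

\begin{proof}
If it were non-degenerate at some $Z$, Lemmas~\ref{lem:no} and~\ref{lem:yes} would contradict each other. The last claim follows from \eqref{eq:basic}.
\end{proof}

\section{The faithfulness theorem}\label{sec:faithful}

We return to $\ipc$, where non-degenerate encodings validating $\equiv$ do exist.

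\begin{thm}[Faithfulness]\label{thm:faithful}
Let an encoding of $\ipc$ into $\f$ validate $\equiv$ and be non-degenerate at every type variable. Then, for all terms $M,N$ of the same type, $M^*=N^*$ if and only if $M\equiv N$.
\end{thm}

Fix such an encoding. We first show that it is injective on a class of first-order terms, and then code all proofs by such terms.

A variable $h$ is \emph{first-order} if its type is $X_1\supset\cdots\supset X_p\supset B$, where $p\geq0$ and $B$ is a type variable, $\B$ or $\bot$. The \emph{first-order terms} all have atomic type, and are generated by
\[
t::=h\,t_1\cdots t_p\mid\cond(h\,t_1\cdots t_p,t',t'')\mid\ab(h\,t_1\cdots t_p)
\]
with $h$ first-order. We call $h$ the head. It determines which of the three forms occurs.

\begin{lem}\label{lem:fo}
Distinct first-order terms of the same type have unequal images.
\end{lem}

\begin{proof}
For each $h$ of arity $p\ge1$ take a new variable $\hat h$; for $p=0$ let $\hat h$ be $h$. Let $t^\ddagger$ be $t^*$ with
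\[
\lam(\lb x_1.\cdots\lam(\lb x_p.\,\hat h\,x_1\cdots x_p)\cdots)
\]
substituted for each $h$. Let $t$ have type $X$, and let $\Sigma,T,U$ be given by Lemma~\ref{lem:shape} for $X$. Put $\nu:=\hat h\,t_1^\ddagger\cdots t_p^\ddagger$. According to the form of $t$, the term $t^\ddagger$ is equal to
\[
e\,\nu,\qquad[\nu/z,t'^\ddagger/a,t''^\ddagger/b]T,\qquad\text{or}\qquad[\nu/z]U .
\]
In all three cases, $\lnf(t^\ddagger)$ is $\Sigma$ with its holes filled by $\hat h$-nodes whose first arguments are the $\lnf(t_i^\ddagger)$.

We claim that every variable $x$ of atomic type that occurs in $t$ is free in $\lnf(t^\ddagger)$. The proof is by induction on $t$. If $x$ is the head, or occurs in some $t_i$, this follows from the description just given. Suppose $x$ occurs in $t'$. Let $P:=[t'^\ddagger/a,t''^\ddagger/b]T$, with $z$ fresh. Since $[\tru^*/z]P=t'^\ddagger$, the variable $x$ is free in $\nf(P)$. Substituting $\nf(\nu)$ for $z$ creates no redex, so $x$ stays free. The case of $t''$ is symmetric.

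Now let $s$ and $t$ be distinct. Write them as $[s_i/x_i]C$ and $[t_i/x_i]C$, where $C$ is a first-order term containing fresh atomic variables $x_1,\dots,x_q$, with $q\ge1$, and the heads of $s_i$ and $t_i$ differ for each $i$.

Let $\Sigma_i$ be the top $\Sigma$ for the type of $x_i$. Fill each of its holes with a new variable, applied to the type and term variables bound above that hole, and call the result $H_i$. Call these new variables the \emph{hole variables} of index $i$. Each of $e\,x_i$, $s_i^\ddagger$ and $t_i^\ddagger$ is an instance of $H_i$, in which the hole variables are replaced by abstractions of the nodes that fill the holes.

Let $H:=\lnf([H_i/x_i]C^\ddagger)$. One instance of $H$ is $[e\,x_i/x_i]C^\ddagger=C^\ddagger$, and its normal form contains $x_1$ by the claim. So $H$ contains a hole variable. Take an outermost node of $H$ headed by a hole variable, say of index $i$. Both $s^\ddagger$ and $t^\ddagger$ are instances of $H$, and their long normal forms agree with $H$ outside the outermost such nodes. At the chosen position they have the heads of $s_i$ and of $t_i$, with hats. These differ, so $s^\ddagger\ne t^\ddagger$. Hence $s^*\neq t^*$.
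\end{proof}

\emph{Neutral} terms $S$ and \emph{canonical} terms $N$ of $\ipc$ are defined together. The neutral terms are $S::=x\mid SN\mid Si$. The canonical terms are:
\begin{itemize}
\item $\lb x.N$, $\langle N,N'\rangle$ and $\inj_iN$;
\item $S$, when its type is atomic;
\item $\cs(S,x.N,y.N')$ and $\ab(S)$, when their type is atomic, $\bot$ or a disjunction.
\end{itemize}

Every term is $\equiv$ to a canonical one. To see this, first normalize it for $\beta,\pi,\varpi$ (see \cite{Woj}). The result is built from introductions and from the forms $S$, $\cs(S,x.P,y.Q)$ and $\ab(S)$. Then proceed by induction on this term, with a subsidiary induction on the type. Neutral terms of non-atomic type are expanded by the $\eta$-rules. Abstractions and pairs are moved out of the other two forms by equations such as $\cs(S,x.\lb v.P,y.\lb v.Q)\equiv\lb v.\cs(S,x.P,y.Q)$ and $\ab(S)\equiv\lb v.\ab(S)$, which follow from $\beta,\eta,\pi,\varpi$.

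\begin{proof}[Proof of Theorem~\ref{thm:faithful}]
It suffices to show that canonical terms $N,N'$ with $N^*=N'^*$ are identical. We use the reification and reflection maps of normalization by evaluation \cite{BS}, with a branching choice of names in place of fresh variables.

Let $d\ge2$ be at least the number of free variables of $N,N'$ plus their maximal depth of nested binders. Fix a type variable $O$. Take fresh first-order variables $o_1,\dots,o_d:O$, called \emph{names}, and
\[
r_X:O\supset X,\qquad\mathit{ask}:O\supset\B,\qquad\mathit{fail}:O\supset\bot,\qquad c_{X,Y}:X\supset Y\supset O .
\]
Write $s\cdot t$ for $c_{X,Y}\,s\,t$. Write $[s_i]_i$ for $s_1\cdot(s_2\cdot(\cdots s_d))$, and put
\[
\mathsf{ch}_t\bigl((P_i)_i,(Q_i)_i\bigr):=\cond\bigl(\mathit{ask}\,t,P_1,\cond(\mathit{ask}\,t,P_2,\cdots\cond(\mathit{ask}\,t,Q_{d-1},Q_d)\cdots)\bigr),
\]
a chain with the $2d$ branches $P_1,\dots,P_d,Q_1,\dots,Q_d$. For $M:A$ and $t:O$, define $\dn M$ and $\up_At:A$ by recursion on $A$. The type of $\dn M$ is $A$ if $A$ is atomic, and $O$ otherwise.
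\[
\begin{array}{l|l|l}
A&\dn M&\up_At\\ \hline
X&M&r_X\,t\\
\bot&\ab(M)&\mathit{fail}\,t\\
B\supset C&[\dn(M\,\up_Bo_i)]_i&\lb x.\up_C(t\cdot\dn x)\\
B\wedge C&\dn(M1)\cdot\dn(M2)&\langle\up_B(t\cdot o_1),\up_C(t\cdot o_2)\rangle\\
B\vee C&\cs(M,x.\,o_1\cdot\dn x,\ y.\,o_2\cdot\dn y)&\mathsf{ch}_t\bigl((\inj_1\up_Bo_i)_i,(\inj_2\up_Co_i)_i\bigr)
\end{array}
\]
Let $\rho$ assign names to the free variables of a term $M$. Let $M\rho$ result from substituting $\up\rho(x)$ for each of them. Define first-order terms $\lfloor S\rfloor$ and $|N|$, depending on $\rho$, as follows. A subscript shows how $\rho$ is extended.
\[
\begin{array}{c}
\lfloor x\rfloor:=\rho(x)\qquad\lfloor SN\rfloor:=\lfloor S\rfloor\cdot|N|\qquad\lfloor Si\rfloor:=\lfloor S\rfloor\cdot o_i\\[3pt]
|\lb x.N|:=[\,|N|_{x\mapsto o_i}]_i\qquad|\langle N_1,N_2\rangle|:=|N_1|\cdot|N_2|\qquad|\inj_iN|:=o_i\cdot|N|\\[3pt]
|S|:=r_X\lfloor S\rfloor\qquad|\ab(S)|:=\ab(\mathit{fail}\lfloor S\rfloor)\\[3pt]
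|\cs(S,x.P,y.Q)|:=\mathsf{ch}_{\lfloor S\rfloor}\bigl((|P|_{x\mapsto o_i})_i,(|Q|_{y\mapsto o_i})_i\bigr).
\end{array}
\]

By simultaneous induction, $S\rho\equiv\up\lfloor S\rfloor$ and $\dn(N\rho)\equiv|N|$. Only the last two clauses need more than $\beta$. At their types, $\dn$ is the identity or an elimination context. So it is absorbed by $\ab$, using $\varpi$. In the last clause, both $\dn$ and the case analysis move into the branches of $\mathsf{ch}$, using $\pi$, and then $\beta$ applies.

Now take $\rho$ injective. Then the coding is injective on neutral terms, and on canonical terms of a given type, as long as names remain for their binders. This is again a simultaneous induction.
\begin{itemize}
\item The term $\lfloor S\rfloor$ determines the head variable of $S$ and the number of eliminations. Their kinds are then determined by the types, and their arguments by the induction hypothesis.
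\item At an atomic type, $\bot$ or a disjunction, the codes of the different canonical forms have different heads.
\item Under a binder, apply the induction hypothesis to the branch of a name not yet used. One exists by the choice of $d$.
\end{itemize}

Finally, $N^*=N'^*$ gives $(\dn(N\rho))^*=(\dn(N'\rho))^*$ by (E2). Hence $|N|^*=|N'|^*$. By Lemma~\ref{lem:fo}, $|N|$ and $|N'|$ are identical, and so are $N$ and $N'$.
\end{proof}

\begin{cor}
Two proofs of $\ipc$ have $\beta\eta$-equal images under the translation of \cite{EF24} if and only if they are related by $\equiv$. No encoding satisfying the hypotheses of Theorem~\ref{thm:faithful} validates $\cond(z,a,a)\equiv a$ for $a$ of atomic type, or the general $\eta$-rule for sums.
\end{cor}

\begin{proof}
That translation is an encoding with $e$ the identity. It validates the conversions listed in \cite{EF24} by the simulation theorem proved there. It validates $\eta_\bot$ because, at type $\bot$, it sends $\ab(x)$ to $\Lambda X.xX$. For the second claim, $\cond(z,a,a)$ and $a$ are distinct first-order terms, and the general $\eta$-rule identifies them.
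\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem~\ref{thm:main} uses very little polymorphism. All types in its proof are prenex when $Z$ is atomic, and the only non-atomic witnesses are then the conjunctions $Z^m$. The theorem fails if any one of $\pi_\wedge$, $\eta_\wedge$ and non-atomic instantiation is given up, as the three known constructions show.

\emph{Without $\pi_\wedge$.} The Russell-Prawitz translation is a non-degenerate encoding of $\ipcc$. It validates $\beta$ and the $\eta$-rules for $\supset,\wedge,\forall$.

\emph{Without $\eta_\wedge$.} Here is a variant of the translations of \cite{dG,Woj}, with a polymorphic answer type. Put $A^*:=\forall Y.(A^\circ\supset Y)\supset Y$. Let $X^\circ:=X$, and otherwise let $A^\circ$ apply the Russell-Prawitz clause for the main connective to the starred subformulas. Let $x^*:=x$. Translate an introduction by $\Lambda Y.\lb k.kV$, where $V$ is the Russell-Prawitz introduction applied to the translated premisses. Translate an elimination by
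\[
\E[M]^*:=\Lambda Y.\lb k.\,M^*Y(\lb v.\E_k),
\]
where, for the five kinds of $\E$ in order, $\E_k$ is
\[
vN^*Yk,\qquad v\,i\,Yk,\qquad vC^\circ Yk,\qquad vY\langle\lb x.P^*Yk,\lb y.Q^*Yk\rangle,\qquad vY .
\]
The $\beta$-rules follow by unfolding. For $\E[\cs(M,x.P,y.Q)]$, both sides of $\pi$, applied to $Y$ and $k$, are equal to
\[
M^*Y\bigl(\lb v.\,vY\langle\lb x.P^*Y(\lb v.\E_k),\ \lb y.Q^*Y(\lb v.\E_k)\rangle\bigr).
\]
Both sides of $\varpi$ give $M^*Y(\lb v.vY)$. So this non-degenerate encoding validates $\beta$ and all the commuting conversions of $\ipcc$. It also reflects provability, since $A^*$ and $A$ are equivalent in $\ipcc$.

\emph{With atomic instantiation only.} The translation of \cite{EF24} extends homomorphically to $\Lambda X.M$ and $MY$, since its constructions for $\cs$ and $\ab$ already cover universal conclusions and commute with atomic substitution. Let $\vec E$ be a sequence of eliminations of $\fat$ leading to an atomic type $X$. Then
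\[
\cs(M,x.P,y.Q)^*\vec E=M^*X\langle\lb x.P^*\vec E,\lb y.Q^*\vec E\rangle,\qquad\ab(M)^*\vec E=M^*X .
\]
Applying both sides of a conversion to such a sequence, made of fresh variables and projections, shows that all the conversions are validated.

The restriction to atomic instantiation was introduced for the sake of predicativity. By Theorem~\ref{thm:main} it is also what lets these embeddings validate $\eta$ and the commuting conversions together. Likewise, for second-order logic, conversions like those added to $\f$ in \cite{TPP,EF21} cannot be replaced by a better choice of encoding.

\section{Final remarks}\label{sec:final}

The two theorems delimit what $\beta\eta$-equality can say about disjunction. For $\ipc$, it can validate $\beta$, $\eta$ and the commuting conversions, and then it validates nothing more. Once conjunctions may be substituted for bound type variables, it cannot validate even these.

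Two questions remain open here. The first is whether Theorem~\ref{thm:main} holds without (E3), for every translation that commutes with substitution of proofs. Our proof needs (E3) to tie each test to the gate that binds it. The second is whether $\eta_\forall$ can play the role of $\eta_\wedge$, which would extend the theorem to second-order logic without primitive conjunction.

About the target, the proofs use only (F1), (F2) and the shape of normal terms. The method may therefore apply to other systems in which data types are represented by polymorphism.

\end{document}
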